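\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{Exact absorption tails in a Bethe-Salpeter model of disordered monolayer molybdenum disulfide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how random sulfur vacancies and the electron-hole interaction together shape the low-energy absorption tail in a lattice Bethe-Salpeter model of monolayer MoS$_2$. First, we show that long-range exchange makes the polarization of the tail states divergence free. Second, we prove matching upper and lower bounds on the disorder-averaged absorption. They fix its leading exponent at every vacancy concentration $\delta$, without an effective medium or a fit. Third, we analyze both ends of the tail. At the threshold, the Lifshitz exponent is $(j_{1,1}/j_{0,1})^2\approx2.54$ times the standard one, where $j_{\nu,1}$ is the first positive zero of the Bessel function $J_\nu$. This holds for any nonzero exchange and for repulsive or attractive vacancies of any strength. Nearer the exciton peak, weak vacancies give an exponential tail with slope proportional to $1/[\delta(1-\delta)]$, which exchange raises by a factor between $1.41$ and $3.01$.
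\end{abstract}

\maketitle

The absorption edge of monolayer molybdenum disulfide (MoS$_2$) is formed by tightly bound excitons and is sensitive to sulfur vacancies. Ekuma and Gunlycke~\cite{EG} studied this problem with a typical medium method and the Bethe-Salpeter equation (BSE). They found that absorption below the gap $E_g$ grows with the vacancy concentration $\delta$, and described it by a tail $\mathrm{Im}\,\chi\propto e^{\gamma(\hbar\omega-E_g)}$. The slope $\gamma\approx-(3+2\log_2\delta)/8$~eV$^{-1}$ was chosen to match their numerical spectra. Later BSE calculations have treated vacancies in periodic supercells~\cite{supercell} and, for boron nitride, random potentials in cells of $10^5$ atoms~\cite{Galvani}. The far tail, however, comes from exponentially rare configurations and calls for an analytic treatment.

Such a treatment exists for a scalar particle in a parabolic band. Near the threshold, the relevant configuration is a circular void, and the exponent contains the constant $\pi j_{0,1}^2$~\cite{Lifshitz,DV}. Nearer the mean band edge, the two-dimensional tail is exponential, with known slope and prefactor~\cite{Gauss}. Optimal fluctuation arguments have also been applied to excitons in alloys~\cite{BE} and to degenerate parabolic bands~\cite{KR}, while the rigorous results on absorption tails in Ref.~\cite{Kirsch} omit the electron-hole interaction. The bright exciton in MoS$_2$ falls outside these theories. It is a doublet, which long-range exchange splits into a parabolic transverse branch and a linear longitudinal branch~\cite{Yu,Qiu}. To our knowledge, the effect of this splitting on the tail has not been determined.

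In this letter, we obtain the exact leading exponent of the absorption tail for a two-particle Hamiltonian with both direct and exchange interactions. One formula covers the range from the threshold to the exponential regime. It shows that the scalar theory gives the wrong constant at both ends of this range, even when the correct exciton mass is used.

The main difficulty is that exchange produces $R^{-3}$ hopping of varying sign, which rules out the usual random-walk methods. We show instead that it acts as an incompressibility constraint, much as dipolar forces do in a ferromagnet~\cite{AF}. The closest mathematical work is that of Yurinsky~\cite{Yurinsky} on the lowest Stokes eigenvalue in a random porous medium, where the corresponding constant was left unevaluated. Like that work, we use the idea of Merkl and W\"uthrich~\cite{MW} of comparing strong obstacles with a weak potential. To evaluate the constant, we adapt the recent proof of the P\'olya-Szeg\H{o} buckling conjecture~\cite{DSZ}.

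To describe an electron-hole pair, we use an amplitude $\Psi(R)\in\mathfrak h$, where $R$ is the unit cell of the hole. The internal space $\mathfrak h$ contains the orbital labels of the spin-allowed transitions and the electron-hole separation, which is not truncated. The cell area is $A_c$ and the density of sulfur sites is $n=2/A_c$. The statically screened BSE in the Tamm-Dancoff form has the Hamiltonian
\begin{equation}
H=H_0+V\sum_i\xi_iU_i,\qquad H_0=H_d+H_x .
\label{e.H}
\end{equation}
Here $V>0$, and the $\xi_i\in\{0,1\}$ are independent variables on the sulfur sites, equal to $1$ with probability $p\in(0,1)$. Energies are measured from the lowest exciton energy $E_0$ of the reference crystal $H_0$. For repulsive vacancies, the reference is the pristine crystal, $\xi_i=1$ marks a vacancy, and $p=\delta$. For attractive vacancies, the reference has the vacancy potential on every site, $\xi_i=1$ marks an occupied site, and $p=1-\delta$.

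We assume three properties, of which the first two express the exciton dispersion found in Ref.~\cite{Qiu}. The operators may vary continuously with $V$, provided these properties hold uniformly.

(A) The periodic operator $H_d$ contains the bands, the direct attraction, and the short-range exchange. It is bounded, and its hopping in $R$ decays exponentially. Its Bloch operator $h_d(Q)\ge0$ is invertible for $Q\neq0$. At $Q=0$ it has an isolated doublet $e_1,e_2$ at zero energy, whose span we identify with $\mathbb C^2$. With $\Pi(Q)$ the projector on the two lowest bands,
\begin{equation}
\langle\Pi(Q)c|h_d(Q)|\Pi(Q)c\rangle=DQ^2|c|^2+D'|Q\cdot c|^2+o(Q^2)|c|^2
\label{e.mass}
\end{equation}
for $c\in\mathbb C^2$, where $D=\hbar^2/2M>0$ and $D+D'>0$.

(B) The long-range exchange $H_x\ge0$ is periodic, with matrix elements of order $(1+|R-R'|)^{-3}$. Near $Q=0$,
\begin{equation}
h_x(Q)=|m_Q\rangle\langle m_Q|/|Q|,\qquad m_Q=\sqrt J\,Q\cdot d+O(Q^2),
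\label{e.x}
\end{equation}
where $J>0$ and the dipole vectors $d_1,d_2\in\mathfrak h$ satisfy $\langle d_a|e_b\rangle=\delta_{ab}$.

(C) The vacancy potential is local, $(U_i\Psi)(R)=U_i(R-R_i)\Psi(R)$. The Hermitian operators $U_i(R)$ depend on $i$ only through its sulfur plane, and $\sum_R|U_i(R)|$ is bounded. We normalize $\sum_R\langle e_a|U_i(R)|e_b\rangle=\delta_{ab}/2$, whose form follows from the crystal and time-reversal symmetries. We also require $\sum_RR^2\langle e_a|\,|U_i(R)|\,|e_a\rangle<\infty$, which holds for short-range potentials and a finite exciton radius.

Let $\Theta_\eps$ be the projector on the states of $H$ with energy at most $\eps$, and let $\ell=\sqrt{D/\eps}$. The disorder average $\mathbb E\Theta_\eps$ is periodic, with Bloch operator $\bar\Theta_\eps(Q)$. We study
\begin{equation}
\cS(\eps)=\Big\langle\sum_a\langle d_a|\bar\Theta_\eps(Q)|d_a\rangle\Big\rangle_{|Q|\le Q_0},
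\end{equation}
where the outer brackets average over momenta in the Brillouin zone. By the golden rule, $\cS$ is proportional to $\mathrm{Im}\,\chi$ integrated up to $\hbar\omega=E_0+\eps$. We require only $Q_0\ge\theta/\ell$ for some fixed $\theta>0$, however small. This includes any fixed optical aperture, as well as the momentum-integrated susceptibility used in Ref.~\cite{EG}.

For a density profile $\rho:\mathbb R^2\to[0,1]$ and a polarization field $u$, define
\begin{equation}
\cC[\rho]=\int s(\rho),\qquad
s(\rho)=\rho\ln\frac\rho p+(1-\rho)\ln\frac{1-\rho}{1-p},\qquad
\cE_x[\rho,u]=\|\nabla u\|^2+\frac1x\int\rho|u|^2 .
\end{equation}
Unlabeled norms are $L^2$ norms. For $x=0$, the last term is zero if $\rho u=0$ and infinite otherwise. We call $(\rho,u)$ admissible for $x$ if $u\in H^1(\mathbb R^2)$, $\nabla\cdot u=0$, and $\cE_x[\rho,u]<\|u\|^2$. The field can be taken real, since its real or imaginary part is then admissible. Let $I(x)$ be the infimum of $\cC[\rho]$ over admissible pairs. This function is nonincreasing.

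\emph{Theorem.} Let $\eps\to0$ with $V$ bounded and $\eps/V\to x\in[0,p)$. If $x=0$, which includes every fixed $V$, assume also that $U_i\ge0$. Then
\begin{equation}
\ln\cS(\eps)=-\frac{nD}{\eps}\,[I(x)+o(1)] .
\label{e.main}
\end{equation}
Moreover,
\begin{equation}
I(0)=\pi j_{1,1}^2\,|\ln(1-p)|,\qquad
I(x)=[N+o(1)]\,\frac{x(p-x)}{p(1-p)}\quad\text{as }x\uparrow p,
\label{e.ends}
\end{equation}
where $N$ is the infimum of $2\|u\|^2\|\nabla u\|^2/\|u\|_4^4$ over real divergence-free fields. It satisfies $\sqrt2\,N_0\le N\le56\pi/5$, where $N_0\approx11.70$ is the same infimum over scalar functions~\cite{Weinstein}.

The proof has seven steps. We measure lengths in lattice constants and fix an auxiliary number $y\in(x,p)$. Constants $C$ do not depend on $\eps$, the configuration, or the parameters $K$ and $\eta$ introduced below. In steps (i)--(iv), $o(1)$ refers to $\eps\to0$ at fixed $K$ and $\eta$. Since either $V=O(\eps)$ or $U_i\ge0$, we have $H\ge H_0-C_0\eps$ for some $C_0\ge0$. We also use $s(\rho)\ge2(\rho-p)^2$ and the finiteness of $I(0)$, which follows from the example that opens step (v).

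(i) We first reduce a low-energy pair state to a divergence-free field. For a field $v$ with wave vectors $|q|\le K$, let $(\cT v)(R)=\sqrt{A_c}\,\ell^{-1}v(R/\ell)$, regarded as a doublet state. For small $\eps$, the map $\cT$ is an isometry and takes $q$ to $Q=q/\ell$.

Suppose that $\|\Psi\|\le C$ and $\langle\Psi|H|\Psi\rangle\le C\eps$, so that also $\langle\Psi|H_0|\Psi\rangle\le C\eps$. Let $c(Q)=\Pi(0)\hat\Psi(Q)$, where the hat denotes the Fourier transform. Define $\cT u$ as the transverse part of $c$ in the shell $1/K<|q|\le K$, and $\cT u_0$ as all of $c$ in the disk $|q|\le1/K$. Then $\nabla\cdot u=0$, the two fields are orthogonal, and $\sup|u_0|\le C/K$. We claim that
\begin{equation}
\|\Psi-\cT(u+u_0)\|\le C/K+o(1),\qquad
\|\nabla u\|^2\le\langle\Psi|H_0|\Psi\rangle/\eps+o(1).
\label{e.kin}
\end{equation}
By (A), $h_d(Q)\ge Q^2/C$, so the part of $\Psi$ with $|q|>K$ has norm at most $C/K$. For $|q|\le K$, write $\hat\Psi=\Pi(Q)c'+[1-\Pi(Q)]\hat\Psi$ with $c'\in\mathbb C^2$. The second term has norm $O(\sqrt\eps)$ because the doublet is isolated. As $\Pi(Q)-\Pi(0)=O(K/\ell)$, the functions $\hat\Psi$, $c$, and $c'$ agree in this region up to $o(1)$ in norm. Equation~(\ref{e.mass}) now gives the second inequality. In the shell, Eq.~(\ref{e.x}) bounds the norm of the longitudinal part of $c$ by $(C\eps K\ell/J)^{1/2}+o(1)$. This tends to zero because $\eps\ell=\sqrt{D\eps}$, which proves the first inequality.

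Next, divide the lattice into blocks with $\lceil\sqrt\ell\,\rceil$ cells on a side. Let $\rho_\eps(r)$ be the mean of $\xi_i$ in the block containing $\ell r$. For $v$ as above,
\begin{equation}
\sum_i\xi_i\langle\cT v|U_i|\cT v\rangle=\int\rho_\eps|v|^2+o(1)\|v\|^2,
\label{e.pot}
\end{equation}
uniformly in the configuration. Indeed, translating $v$ by $r$ changes $\cT v$ by at most $\min(2,K|r|)\|v\|$ in norm. The summability in (C) therefore lets us replace $v(R/\ell)$ by $v(R_i/\ell)$ in the $i$th term, which gives $\sum_i\xi_i|v(R_i/\ell)|^2/(n\ell^2)$. The same translation bound lets us average $|v|^2$ over each block, with total error $O(K\ell^{-1/2})\|v\|^2$.

Combining Eqs.~(\ref{e.kin}) and (\ref{e.pot}) yields
\begin{equation}
\frac{\langle\Psi|H|\Psi\rangle}{\eps}\ge\|\nabla u\|^2+\frac1y\int\rho_\eps|u+u_0|^2-\frac CK-o(1).
\label{e.red}
\end{equation}
For $x>0$ this uses $1/y\le V/\eps\le C$. For $x=0$ we first lower $V$ to $\eps/y$, as $U_i\ge0$ permits.

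(ii) We now bound the probability of a low-energy state. Fix a small $\eta>0$, and set $K=1/\eta$ and $L=\ell^3$. Consider a box of side about $L$ made of whole blocks. Call it a trap if it supports a normalized $\Psi$ with $\langle\Psi|H|\Psi\rangle\le(1+\eta)\eps$. Call one of its blocks depleted if $\rho_\eps<p-\eta$ there. Let $\tilde\rho$ equal $\rho_\eps$ on the depleted blocks and $p$ everywhere else. We show that, for small $\eps$, every trap satisfies
\begin{equation}
\cC[\tilde\rho]\ge I_*\equiv I(\kappa y)/\kappa,\qquad\kappa=1+O(\eta).
\label{e.cost}
\end{equation}

We may assume $\cC[\tilde\rho]\le I(0)$, so that $\|p-\tilde\rho\|\le C$. Inside the box $\tilde\rho\le\rho_\eps+\eta$, and by Eq.~(\ref{e.kin}) the weight of $u+u_0$ outside it is $O(\eta)$. Hence $\tilde\rho$ can replace $\rho_\eps$ in Eq.~(\ref{e.red}) at a cost $C\eta$. Furthermore,
\[
\int\tilde\rho|u+u_0|^2=\int\tilde\rho|u|^2+p\|u_0\|^2-\int(p-\tilde\rho)\big(|u+u_0|^2-|u|^2\big).
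\]
The last integral is bounded in modulus by $3\|p-\tilde\rho\|\sup|u_0|\le C\eta$. Since $\|u_0\|^2\ge1-\|u\|^2-C\eta$, we obtain
\[
0\le\cE_y[\tilde\rho,u]\le(1+C_1\eta-p/y)+(p/y)\|u\|^2 .
\]
The first bracket is negative for small $\eta$. Thus $u\ne0$ and, since $\|u\|\le1$, we have $\cE_y[\tilde\rho,u]<\kappa\|u\|^2$ with $\kappa=1+2C_1\eta$. Dilating areas by $\kappa$ gives a pair admissible for $\kappa y$ with cost $\kappa\,\cC[\tilde\rho]$. This proves Eq.~(\ref{e.cost}).

Each depleted block contributes at least $\eta^2/(C\ell)$ to $\cC[\tilde\rho]$. Some set of $O(\ell/\eta^2)$ blocks therefore already has cost at least $I_*$. There are $e^{O(\ell\ln\ell)}$ choices for these blocks and their densities. A block of $k$ sites has density $\rho$ with probability at most $e^{-ks(\rho)}$. Consequently,
\begin{equation}
\mathrm{Prob}(\text{trap})\le e^{-n\ell^2[I_*-o(1)]}.
\label{e.trap}
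\end{equation}

(iii) To convert this into a bound on absorption, cover the lattice by such boxes with bounded overlap. Choose functions $\zeta_j$ supported in them, with $\sum_j\zeta_j^2=1$ and $|\nabla\zeta_j|\le C/L$. The difference between $H$ and $\sum_j\zeta_jH\zeta_j$ has matrix elements $\frac12\sum_j[\zeta_j(R)-\zeta_j(R')]^2H_{RR'}$. Its norm is at most $C\sum_{R\ne0}|R|^{-3}\min(1,R^2/L^2)=O(1/L)=o(\eps)$. Let $W$ equal $(C_0+2)\eps$ on the union of the traps and zero elsewhere. Then
\[
\tilde H\equiv H+W\ge[1+\eta-o(1)]\eps .
\]

Take the circle whose diameter is the real interval $[-(C_0+1)\eps,(1+\eta/2)\eps]$. It encloses the spectrum of $H$ on the range of $\Theta_\eps$, and none of the spectrum of $\tilde H$. Writing $W=(\tilde H-z)+(z-H)$ shows that
\begin{equation}
\Theta_\eps=\oint\frac{dz}{2\pi i}\,\frac{\Theta_\eps}{z-H}\,W\,(\tilde H-z)^{-1}.
\label{e.contour}
\end{equation}

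Let $\Phi$ be any nonrandom state, $\phi=(\tilde H-z)^{-1}\Phi$, and $w_R=(1+|R-R_0|/L)^{-3/2}$. This weight obeys
\begin{equation}
\sum_{R'\neq R}|R-R'|^{-3}(w_R-w_{R'})^2\le Cw_R^2/L .
\label{e.weight}
\end{equation}
To see this, put $L'=L+|R-R_0|$. For $|R-R'|\le L'/2$ we have $|w_R-w_{R'}|\le Cw_R|R-R'|/L'$, so these terms contribute at most $Cw_R^2/L'$. The others contribute at most $Cw_R^2/L'+CL'^{-3}\sum w^2$. Here $\sum w^2\le CL^2$ and $w_R^2=(L/L')^3$, which gives Eq.~(\ref{e.weight}). Now
\[
\mathrm{Re}\langle w\phi|w\Phi\rangle=\langle w\phi|\tilde H-\mathrm{Re}\,z|w\phi\rangle+\frac12\sum_{R,R'}(w_R-w_{R'})^2\langle\phi(R)|H_{RR'}|\phi(R')\rangle\ge\frac{\eta\eps}4\|w\phi\|^2 .
\]
It follows that $\|\phi(R_0)\|\le4\|w\Phi\|/(\eta\eps)$ for every configuration. We square this bound, multiply by $W(R_0)^2$, average, and sum over $R_0$. With Eq.~(\ref{e.contour}), the result is
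\begin{equation}
\mathbb E\langle\Phi|\Theta_\eps|\Phi\rangle\le C\eta^{-4}L^2\,\mathrm{Prob}(\text{trap})\,\|\Phi\|^2 .
\label{e.upper}
\end{equation}
This bounds the norm of $\mathbb E\Theta_\eps$, and hence bounds $\cS$ for every aperture. Since $n\ell^2=nD/\eps$, letting $\eta\to0$ and $y\downarrow x$ proves the upper bound in Eq.~(\ref{e.main}) with the right limit $I(x+)$ in place of $I(x)$. Step (vi) shows that the two are equal.

(iv) For the lower bound, we must show that the rare states couple to light. If $x>0$, take an admissible pair of finite cost. Set $\rho=p$ outside a large square, and average $\rho$ over small squares inside it. This preserves admissibility and, by convexity, does not raise the cost. If $x=0$, take $\rho=0$ on a disk of radius slightly larger than $j_{1,1}$ and $\rho=p$ outside. By step (v), this profile is admissible and nearly optimal.

Let $\mathsf H$ be the operator defined by the form $\cE_x[\rho,\cdot\,]$ on divergence-free fields. It has a normalized eigenfunction $u_1$ with eigenvalue $\lambda_1<1$, because its spectrum is discrete for $x=0$ and its essential spectrum starts at $p/x>1$ otherwise.

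The transform $\hat u_1$ cannot vanish throughout $|q|\le\theta$. For $x=0$, it is analytic because $u_1$ has compact support. For $x>0$, the eigenvalue equation reads
\[
q^2(q^2+p/x-\lambda_1)\,\hat u_1=x^{-1}(q^2-qq^{\mathsf T})\,\widehat{(p-\rho)u_1},
\]
and the right side is analytic. Define $\hat g=\hat u_1/|\hat u_1|$ for $|q|\le\theta$ and $\hat g=0$ elsewhere, so that $\langle g|u_1\rangle>0$. The optical source $\Phi(R)=\sqrt{A_c}\,\ell^{-1}g(R/\ell)\cdot d$ lies within the aperture, and $|\hat g|\le1$ gives
\begin{equation}
\mathbb E\langle\Phi|\Theta_\eps|\Phi\rangle\le C\ell^2\cS(\eps).
\label{e.source}
\end{equation}

Consider any sequence of configurations for which $\rho_\eps\to\rho$ weakly. If $x=0$, require also that $\xi_i=0$ throughout the disk. We claim that, for $t>C_0$,
\begin{equation}
\langle\Phi|(H/\eps+t)^{-1}|\Phi\rangle\to\langle g|(\mathsf H+t)^{-1}|g\rangle ,
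\label{e.res}
\end{equation}
with $g$ projected on the space where $\mathsf H$ acts. The left side is the maximum over $\Psi$ of $2\mathrm{Re}\langle\Phi|\Psi\rangle-\langle\Psi|H/\eps+t|\Psi\rangle$. The right side is the maximum over divergence-free $u$ of $2\mathrm{Re}\langle g|u\rangle-\cE_x[\rho,u]-t\|u\|^2$.

Step (i) applies to the maximizing $\Psi$ and gives $\langle\Phi|\Psi\rangle=\langle g|u+u_0\rangle+O(1/K)+o(1)$. Along a subsequence, the band-limited fields $u$ and $u_0$ converge weakly and locally uniformly. We can thus pass to the lower limit in Eq.~(\ref{e.red}), with $\rho$ in place of $\rho_\eps$. As $K\to\infty$ along a subsequence, the limiting $u$ converges weakly in $H^1$, and the limiting $u_0$ tends weakly to zero. Lower semicontinuity, followed by $y\downarrow x$, shows that the upper limit of the left side of Eq.~(\ref{e.res}) is at most the right side.

Conversely, let $u$ be smooth, divergence free, and compactly supported, inside the open disk if $x=0$. Such fields are dense in the form domain. With $\Pi_j=\partial\Pi/\partial Q_j$ at $Q=0$, use the trial state
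\[
\Psi(R)=\sqrt{A_c}\,\ell^{-1}\Big[u-i\ell^{-1}\sum_j\Pi_j\partial_ju\Big](R/\ell).
\]
Up to normalization and to terms smaller than any power of $1/\ell$, its transform is $[\Pi(Q)+O(Q^2)]\hat u(\ell Q)$. Since $Q\cdot\hat u=0$, Eqs.~(\ref{e.mass}) and (\ref{e.x}) give $\langle H_d\rangle=\eps\|\nabla u\|^2+o(\eps)$ and $\langle H_x\rangle=O(\ell^{-3})=o(\eps)$. For $x>0$, the argument for Eq.~(\ref{e.pot}) gives the potential energy $(\eps/x)\int\rho|u|^2+o(\eps)$. For $x=0$, all sites with $\xi_i=1$ lie at least $\ell/C$ from the support. The potential energy is then bounded by a constant times finitely many sums of the form
\[
\sum_{|R|\ge\ell/C}\big[\langle e_a|U_i(R)|e_a\rangle+\ell^{-2}\langle\Pi_je_a|U_i(R)|\Pi_je_a\rangle\big],
\]
which are $o(\ell^{-2})=o(\eps)$ by (C). As $\|\Psi\|\to\|u\|$ and $\langle\Phi|\Psi\rangle\to\langle g|u\rangle$, Eq.~(\ref{e.res}) follows.

Convergence of these Stieltjes transforms implies vague convergence of the spectral measures. Therefore $\liminf\langle\Phi|\Theta_\eps|\Phi\rangle\ge|\langle g|u_1\rangle|^2$ along every such sequence.

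Now draw the $\xi_i$ independently with the modified probabilities $\rho(R_i/\ell)$. By the law of large numbers, $\rho_\eps\to\rho$ weakly in probability, and for $x=0$ the disk contains no site with $\xi_i=1$. The event $\langle\Phi|\Theta_\eps|\Phi\rangle\ge\frac12|\langle g|u_1\rangle|^2$ thus has modified probability $1-o(1)$. The relative entropy of the modified law is $n\ell^2(\cC[\rho]+o(1))$. By the entropy inequality, the true probability of the event obeys
\[
\ln\mathrm{Prob}\ge-\frac{n\ell^2(\cC[\rho]+o(1))+\ln2}{1-o(1)} .
\]
Together with Eq.~(\ref{e.source}), this proves the lower bound in Eq.~(\ref{e.main}).

(v) We next evaluate $I(0)$. The azimuthal field of amplitude $J_1(j_{1,1}|r|/r_0)$, set to zero for $|r|>r_0$, is divergence free and has $\|\nabla u\|^2/\|u\|^2=j_{1,1}^2/r_0^2$. Taking $\rho=0$ on this disk and $\rho=p$ outside, with $r_0\downarrow j_{1,1}$, gives $I(0)\le\pi j_{1,1}^2s(0)$. Here $s(0)=|\ln(1-p)|$. The reverse bound follows from
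\begin{equation}
|\Omega|\,\|\nabla u\|^2\ge\pi j_{1,1}^2\|u\|^2,\qquad\Omega=\{u\ne0\},
\label{e.area}
\end{equation}
for real divergence-free $u\in H^1$ with finite area $|\Omega|$.

To prove Eq.~(\ref{e.area}), write $u=(-\partial_2\psi,\partial_1\psi)$. Since $u\in L^1$, the Sobolev inequality lets us choose $\psi\in H^2(\mathbb R^2)$. The buckling theorem of Ref.~\cite{DSZ} involves the area of a domain outside which $\psi$ vanishes. We need the possibly smaller area $|\Omega|$, because $\psi$ can be a nonzero constant on islands enclosed by $\Omega$. We therefore start from the pointwise estimate behind that theorem.

That estimate is the following (Secs.~2.1 and 2.2 of Ref.~\cite{DSZ}, in dimension two). Let $\lambda=j_{0,1}^2/j_{1,1}^2$. There are a constant $K_0>0$ and locally Lipschitz functions $f,b,G$ of a real variable $t$, smooth for $t\ne0$, such that $f'$, $f-tf'$, $b'$, $b-tb'$, $G$, $G'$, and $tG'$ are bounded and the quadratic form
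\begin{align}
\cM(\alpha,\beta,P)={}&K_0(\alpha^2+\beta^2-P^2)-[(f-tf')\alpha+f'P]^2+(\lambda f^2+b')P^2\nonumber\\
&+(2b-tb')\alpha P+(b+G')\beta P+(2G-tG')\alpha\beta
\end{align}
is nonnegative for every $t\neq0$.

Put $P=|\nabla\psi|$ and $t=\psi/P$. The quantities $F=Pf(t)$, $B=Pb(t)$, and $Y=G(t)\nabla\psi$ extend to homogeneous Lipschitz functions of $(\psi,\nabla\psi)$, so they belong to $H^1$. On $\Omega$, let $\alpha$ and $\beta$ be the diagonal entries of the Hessian $\psi''$ along and across $\nabla\psi$, and let $\mu$ be the off-diagonal entry. In this frame $\nabla P=(\alpha,\mu)$ and $P\nabla t=(P-t\alpha,-t\mu)$. The chain rule gives, almost everywhere on $\Omega$,
\[
K_0(|\psi''|^2-P^2)-|\nabla F|^2+\lambda F^2+\nabla\cdot(B\nabla\psi)+\mathrm{cof}\,\psi'':\nabla Y=\cM(\alpha,\beta,P)+\mu^2\cM(1,-1,0)\ge0 .
\]
The last two terms on the left integrate to zero over the plane, the second because the cofactor matrix of a Hessian is divergence free. Outside $\Omega$, these two terms and $\nabla F$ vanish almost everywhere, since $\nabla\psi$ and $\psi''$ do. Integrating over $\Omega$ thus gives
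\begin{equation}
K_0(\|\nabla u\|^2-\|u\|^2)\ge\|\nabla F\|^2-\lambda\int_\Omega F^2 .
\label{e.cal}
\end{equation}

By scaling, assume $|\Omega|=\pi j_{1,1}^2$. Let $m(h)$ be the area of $\{|F|>h\}\cap\Omega$. Because $\nabla F=0$ outside $\Omega$, the coarea formula and the Cauchy-Schwarz and isoperimetric inequalities give, for almost every $h>0$,
\[
-m'(h)\int_{|F|=h}|\nabla F|\ge\mathrm{Per}\{|F|>h\}^2\ge4\pi m(h).
\]
The usual symmetrization argument then shows that the radially decreasing function $F^*$ with distribution $m$ has $\|\nabla F^*\|\le\|\nabla F\|$ and $\|F^*\|^2=\int_\Omega F^2$. It is supported in the disk of radius $j_{1,1}$, whose lowest Dirichlet eigenvalue is $\lambda$. The right side of Eq.~(\ref{e.cal}) is therefore nonnegative, which proves Eq.~(\ref{e.area}).

(vi) We now show that $I(x+)=I(x)$. For $\|u\|=1$ and $T=\|\nabla u\|^2$, admissibility for $x>0$ reads
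\begin{equation}
\int(p-\rho)|u|^2>p-x+xT .
\label{e.adm}
\end{equation}
Let $x>0$, and take a pair admissible for $x'>x$ with cost at most $I(0)+1$. The left side of Eq.~(\ref{e.adm}) is at most $\|p-\rho\|\,\|u\|_4^2\le C\sqrt T$, so $T\ge(p-x')^2/C$. Dilating areas by $\kappa$ leaves that side unchanged and divides $T$ by $\kappa$. The pair becomes admissible for $x$ once $xT(1-1/\kappa)\ge x'-x$. This requires only $\kappa=1+O(x'-x)$, which proves right continuity.

For $x=0$, take pairs $(\rho_k,u_k)$ admissible for $x_k\downarrow0$, with $\|u_k\|=1$ and costs tending to $I(0+)$. Fix $\tau\in(0,p)$ and let $\Omega_k=\{\rho_k\le\tau\}$. Along a subsequence, $|\Omega_k|\to A\le I(0+)/s(\tau)$. The weight of $u_k$ outside $\Omega_k$ is at most $x_k/\tau\to0$.

We apply the profile decomposition for bounded sequences in $H^1$~\cite{HK}. Along a further subsequence, it writes $u_k$ as a sum of $l$ mutually receding translates of profiles $v_j$, plus a remainder. The upper limit of the $L^4$ norm of the remainder tends to zero as $l\to\infty$. Each $v_j$ is a weak limit of translates of $u_k$, and $\sum_j\|\nabla v_j\|^2\le\limsup\|\nabla u_k\|^2\le1$.

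Each $v_j$ is thus divergence free. It is also a local $L^2$ limit of translates of $u_k1_{\Omega_k}$, so $|\{v_j\ne0\}|\le A$. On $\Omega_k$, H\"older's inequality makes the remainder small in $L^2$. With Eq.~(\ref{e.area}), we get $1\le\sum_j\|v_j\|^2\le A/(\pi j_{1,1}^2)$. Hence $I(0+)\ge\pi j_{1,1}^2s(\tau)$. Letting $\tau\to0$ completes the proof of Eq.~(\ref{e.main}).

(vii) It remains to treat small $\Delta=p-x$. Let $\sigma^2=p(1-p)$. For $t\ge0$,
\[
s(\rho)\ge t(p-\rho)-\ln\mathbb Ee^{t(p-\xi_i)}\ge t(p-\rho)-\sigma^2t^2/2-Ct^3 .
\]
For a normalized admissible pair, insert $t=\mu|u|^2/\sqrt T$ with a constant $\mu>0$ and integrate. We use Eq.~(\ref{e.adm}), the bound $\|u\|_4^4\le2T/N$, and the Gagliardo-Nirenberg bound $\|u\|_6^6\le CT^2$ with $T<1$. The result is
\[
\cC[\rho]\ge2\mu\sqrt{x\Delta}-\sigma^2\mu^2/N-C\mu^3 .
\]
Choosing $\mu=N\sqrt{x\Delta}/\sigma^2$ gives $I(x)\ge Nx\Delta/\sigma^2-O(\Delta^{3/2})$.

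Conversely, take a smooth, compactly supported, normalized $u$ whose quotient $N'$ is close to $N$. Dilate it so that $T=\Delta/x$, and set $\rho=p-(1+\eta)N'x|u|^2$. Then Eq.~(\ref{e.adm}) holds and $\sup|p-\rho|=O(\Delta)$. The cost is $[1+O(\Delta)](1+\eta)^2N'x\Delta/\sigma^2$, which proves Eq.~(\ref{e.ends}).

To bound $N$ from above, take the stream function $\psi=r_1/(1+|r|^2)$. It has $\|u\|^2=2\pi/3$, $\|\nabla u\|^2=8\pi/5$, and $\|u\|_4^4=4\pi/21$, so $N\le56\pi/5$.

To bound $N$ from below, scale so that $\|u\|=\|\nabla u\|=1$. Let $u_\vartheta$ be the component of $u$ at angle $\vartheta$, and let a bar denote the average over $\vartheta$. Then $|u|^4=\frac83\overline{u_\vartheta^4}$ and $\overline{\|u_\vartheta\|^4}\le\frac38$. Optimizing the scalar inequality over area-preserving linear maps gives
\[
\|u_\vartheta\|_4^4\le(2/N_0)\|u_\vartheta\|^2\sqrt{4\det\Gamma_\vartheta},\qquad\Gamma_\vartheta=\int\nabla u_\vartheta\otimes\nabla u_\vartheta .
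\]
Let $\nu$ be the distribution of the polar angle $\varphi$ of $q$ under the weight $q^2|\hat u|^2$. Transversality gives $|\hat u_\vartheta|^2=\sin^2(\varphi-\vartheta)|\hat u|^2$. With $\varphi_{12}=\varphi_1-\varphi_2$,
\begin{align*}
\overline{4\det\Gamma_\vartheta}&=2\iint\overline{\sin^2(\varphi_1-\vartheta)\sin^2(\varphi_2-\vartheta)}\,\sin^2\varphi_{12}\,d\nu\,d\nu\\
&=\frac1{16}\iint(3-2\cos2\varphi_{12}-\cos4\varphi_{12})\,d\nu\,d\nu\le\frac3{16},
\end{align*}
since each cosine integrates to a squared modulus. The Cauchy-Schwarz inequality now gives $\|u\|_4^4\le\frac83\frac2{N_0}(\frac38\cdot\frac3{16})^{1/2}=\sqrt2/N_0$. Thus $N\ge\sqrt2N_0$, and the theorem is proved.

We turn to the consequences for the spectrum. At the threshold, for a potential of definite sign and any fixed strength,
\begin{equation}
\ln\cS\simeq-\frac{\pi j_{1,1}^2\,nD}{\hbar\omega-E_0}\times
\begin{cases}|\ln(1-\delta)|,&\text{repulsive vacancies},\\ |\ln\delta|,&\text{attractive vacancies}.\end{cases}
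\label{e.lif}
\end{equation}
The constant $\pi j_{1,1}^2\approx46.1$ replaces the scalar value $\pi j_{0,1}^2\approx18.2$, however small $J$ is. The exponent is realized by a void of radius $j_{1,1}\ell$ holding a polarization vortex. For repulsive vacancies, the mass $M=1.4m_0$ of Ref.~\cite{Qiu} and a lattice constant of $3.16$~\AA\ give $nD\approx0.63$~eV. The numerator in Eq.~(\ref{e.lif}) is then $29$~eV, compared with $11$~eV in the scalar theory.

For weak vacancies, let $\bar E=E_0+pV$. To first order in $V$, this is the pristine exciton energy shifted by $+\delta V$ in the repulsive case and by $-\delta V$ in the attractive case. Taking $V\to0$ and then $x\uparrow p$, we find
\begin{equation}
\ln\cS\simeq\gamma(\delta)\,(\hbar\omega-\bar E),\qquad\gamma(\delta)=\frac{N\,nD}{\delta(1-\delta)V^2}.
\label{e.urb}
\end{equation}
Here the potential may attract one carrier and repel the other. The scalar theory~\cite{Gauss} has $N_0$ in place of $N$, so exchange increases the slope by a factor between $1.41$ and $3.01$.

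Equation~(\ref{e.urb}) has the exponential form proposed in Ref.~\cite{EG}, but with a derived slope and with the exciton energy as its reference point. In the present model, the exponential dependence on energy and the logarithmic dependence on $\delta$ belong to different parts of the tail. The logarithm appears in Eq.~(\ref{e.lif}), where absorption by attractive vacancies grows as a power of $\delta$. Equation~(\ref{e.main}) joins the two regimes.

These results have several limitations. They give the leading exponent of the integrated absorption, without a prefactor or an error estimate at finite $\eps$. The upper bound in Eq.~(\ref{e.upper}) holds for arbitrarily wide beams, but the vortex has no net dipole, and we have not proved the lower bound at strictly normal incidence. Property (A) excludes lower-lying dark excitons that the disorder could mix with the bright doublet. Strong vacancies that bind one carrier and repel the other, such as the large site potential of Ref.~\cite{EG}, can add deep defect lines that the theorem does not describe. Phonons, retardation, and changes in screening due to the vacancies are also outside Eq.~(\ref{e.H}).

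In summary, we have derived the leading exponent of the absorption tail in a Bethe-Salpeter model of monolayer MoS$_2$ at arbitrary vacancy concentration. Long-range exchange forces the tail states to be divergence free. This multiplies the Lifshitz exponent by $(j_{1,1}/j_{0,1})^2$ and the slope of the exponential tail by at least $\sqrt2$. Since only properties (A)--(C) were used, the same laws hold for other monolayers and substitutional alloys that share them.

\begin{thebibliography}{99}
\bibitem{EG} C. E. Ekuma and D. Gunlycke, arXiv:1711.08518.
\bibitem{supercell} S. Refaely-Abramson, D. Y. Qiu, S. G. Louie, and J. B. Neaton, Phys. Rev. Lett. \textbf{121}, 167402 (2018); T. Amit \emph{et al.}, arXiv:2203.14125.
\bibitem{Galvani} T. Galvani, L. Sponza, H. Amara, S. Latil, and S. Roche, arXiv:2606.30585.
\bibitem{Lifshitz} I. M. Lifshitz, Adv. Phys. \textbf{13}, 483 (1964).
\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. \textbf{28}, 525 (1975); \textbf{32}, 721 (1979); M. Biskup and W. K\"onig, Ann. Probab. \textbf{29}, 636 (2001).
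\bibitem{Gauss} B. I. Halperin and M. Lax, Phys. Rev. \textbf{148}, 722 (1966); D. J. Thouless and M. E. Elzain, J. Phys. C \textbf{11}, 3425 (1978); E. Br\'ezin and G. Parisi, J. Phys. C \textbf{13}, L307 (1980); E. Rozas Garcia and J. Hofmann, arXiv:2311.14785.
\bibitem{BE} S. D. Baranovskii and A. L. Efros, Sov. Phys. Semicond. \textbf{12}, 1328 (1978).
\bibitem{KR} F. V. Kusmartsev and E. I. Rashba, J. Stat. Phys. \textbf{38}, 313 (1985).
\bibitem{Kirsch} W. Kirsch, L. A. Pastur, and H. Stork, J. Stat. Phys. \textbf{92}, 1173 (1998); W. Kirsch and M. Krishna, arXiv:0903.5376.
\bibitem{Yu} H. Yu, G.-B. Liu, P. Gong, X. Xu, and W. Yao, Nat. Commun. \textbf{5}, 3876 (2014); F. Wu, F. Qu, and A. H. MacDonald, Phys. Rev. B \textbf{91}, 075310 (2015).
\bibitem{Qiu} D. Y. Qiu, T. Cao, and S. G. Louie, Phys. Rev. Lett. \textbf{115}, 176801 (2015).
\bibitem{AF} A. Aharony and M. E. Fisher, Phys. Rev. B \textbf{8}, 3323 (1973).
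\bibitem{Yurinsky} V. V. Yurinsky, Ann. Inst. H. Poincar\'e Probab. Stat. \textbf{44}, 1 (2008).
\bibitem{MW} F. Merkl and M. V. W\"uthrich, Ann. Inst. H. Poincar\'e Probab. Stat. \textbf{38}, 253 (2002).
\bibitem{DSZ} G. Dai, Y. Sun, and Y. Zhang, arXiv:2611.15243. The planar construction is credited there to a 2026 working paper by Tang and Zhang.
\bibitem{Weinstein} M. I. Weinstein, Commun. Math. Phys. \textbf{87}, 567 (1983).
\bibitem{HK} T. Hmidi and S. Keraani, Int. Math. Res. Not. \textbf{2005}, 2815 (2005).
\end{thebibliography}

\end{document}
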